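\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}
\newtheorem{rem}{Remark}

\newcommand{\cO}{\mathscr{O}}
\newcommand{\ON}{\overline{\mathscr{O}}_N}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tG}{\tilde{\mathcal{G}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of an FRT presentation]{A short proof of the FRT
presentation of classical Askey-Wilson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The FRT presentation of the generalized classical Askey-Wilson algebras, due to
Baseilhac and Cramp\'e, is given a short self-contained proof. For every Davies
quotient of the Onsager algebra, the matrix of generators is shown to be a
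divided difference times one fixed $2\times2$ matrix. The Yang-Baxter relation
then reduces to an identity of degree one, which is checked at two points. The
FRT presentation of the Onsager algebra itself is not used, and follows from the
same identity. The second presentation of all these algebras is also recovered.
\end{abstract}

\maketitle

{\small MSC:\ 81R50;\ 81R10;\ 17B65.}

{\small {\bf Keywords}: Onsager algebra; Askey-Wilson algebras; FRT
presentation; Classical r-matrix.}

\section{Introduction}

The Onsager algebra $\cO$ first appeared in the solution of the planar Ising
model \cite{Ons}. It embeds in the loop algebra of $sl_2$ \cite{Davies,Roan},
and it has a family of quotients $\ON$ of dimension $3N$, studied by Davies
\cite{Davies}. For $N=1$ the quotient is a $q=1$ version of Zhedanov's
Askey-Wilson algebra \cite{Z}. For this reason, the $\ON$ are called generalized
classical Askey-Wilson algebras in \cite{BC}.

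The main result of Baseilhac and Cramp\'e \cite[Proposition 2.4]{BC} is a
presentation of $\ON$ of Faddeev-Reshetikhin-Takhtajan (FRT) type. Their proof,
the only one we know, has three stages. It starts from the FRT presentation of
$\cO$, which is established in \cite{BBC} by extracting six relations between
currents and expanding them in two variables. The two relations of Davies are
then propagated to recurrences for all the generators. Finally, the three
currents are resummed by means of these recurrences. A second presentation of
$\cO$ and $\ON$ is also obtained in \cite[Theorems 2 and 3]{BC}. For $\cO$, it
was later derived from the loop algebra by Terwilliger \cite{T}; see also
\cite{Lee}.

In this note, the FRT presentation of $\ON$ is proved directly from Onsager's
relations. The proof uses no infinite series, no automorphisms of $\cO$ and no
result of \cite{BBC,BC}, and the Yang-Baxter relation is never written in
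components. It is not even assumed that the r-matrix solves the Yang-Baxter
equation. The point is that the matrix of \cite{BC} is, for every $N$,
\[
B^{(N)}(u)=\frac{1}{u+u^{-1}-2z}
\begin{pmatrix} G_1 & u^{-1}A_0-A_1\\ A_1-uA_0 & -G_1\end{pmatrix},
\]
where $z$ is an operator that behaves as a scalar for the bracket. After
denominators are cleared, the Yang-Baxter relation has degree one in $z$, and it
is evident at two values of $z$. A rank count shows that no further relation is
needed. The whole proof is in Section 2. Section 3 illustrates it, and Section 4
deduces the other presentations of \cite{BBC,BC}.

Several ingredients are borrowed, although they are proved again below. Ideals
of $\cO$ were described by reciprocal polynomials in \cite{DR}. Elduque \cite{E}
showed that $\cO$ is free of rank three over a polynomial ring, and the basis
used here is that of \cite[Section 3]{T}. The $2\times2$ matrix above and its
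link with the r-matrix come from the case $N=1$ in \cite[Section 3.1]{BC}.
Checking an r-matrix identity at its poles is a classical device (see e.g.
\cite{BD}), and Golubchik and Sokolov \cite{GS} showed how brackets that depend
linearly on a parameter produce r-matrices. What is added here is the
factorization for all $N$, and the proof built on it.

\section{The Onsager algebra, a linear identity and the FRT presentation}

In this section, $\cO$ is first written as a Lie algebra of rank three over
$\CC[z]$, and one identity of degree one in $z$ is proved. Then the quotients
$\ON$ are described, and their FRT presentation is deduced. We work over $\CC$,
but any field of characteristic zero would do.

\subsection{The Onsager algebra over $\CC[z]$}

\begin{defn}\cite{Ons}
The Lie algebra $\cO$ has generators $A_n,G_n$ $(n\in\ZZ)$ and relations
\begin{equation}\label{OA}
[A_n,A_m]=4G_{n-m},\qquad [G_n,A_m]=2A_{m+n}-2A_{m-n},\qquad [G_n,G_m]=0 .
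\end{equation}
\end{defn}

The first relation gives $G_{-n}=-G_n$, so the $A_n$ $(n\in\ZZ)$ and the $G_m$
$(m\geq1)$ span $\cO$. Let $t$ be an indeterminate. The matrices
\begin{equation}\label{loop}
A_n=2\begin{pmatrix}0&t^{-n}\\ t^n&0\end{pmatrix},\qquad
G_n=(t^{-n}-t^n)\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\end{equation}
satisfy \eqref{OA}, and those in the spanning set are linearly independent over
$\CC$. We may therefore identify $\cO$ with their span. Observe that
\begin{equation}\label{shift}
(t^n+t^{-n})A_m=A_{m+n}+A_{m-n},\qquad (t^n+t^{-n})G_m=G_{m+n}+G_{m-n}.
\end{equation}
Throughout, $u$ and $v$ are two more indeterminates, and
\[
z=\tfrac12(t+t^{-1}),\qquad U=\tfrac12(u+u^{-1}),\qquad V=\tfrac12(v+v^{-1}).
\]

\begin{lem}\label{free}
$\cO$ is a free $\CC[z]$-module with basis $A_0,A_1,G_1$. The bracket is
$\CC[z]$-bilinear, and
\begin{equation}\label{aw}
[A_1,A_0]=4G_1,\qquad [G_1,A_0]=4A_1-4zA_0,\qquad [A_1,G_1]=4A_0-4zA_1 .
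\end{equation}
\end{lem}

\begin{proof}
By \eqref{shift} with $n=1$ and $G_0=0$, the space $\cO$ is stable under $z$ and
is generated over $\CC[z]$ by $A_0,A_1,G_1$. These three matrices are linearly
independent at every value $t\neq0,\pm1$. A commutator of matrices is
$\CC[z]$-bilinear. Finally, \eqref{aw} follows from \eqref{OA}, since
$A_{-1}=2zA_0-A_1$ and $A_2=2zA_1-A_0$.
\end{proof}

\subsection{An identity of degree one}

The r-matrix of \cite{BBC,BC} is
\begin{equation}\label{r}
r_{12}(u,v)=\frac{1}{2(U-V)}
\begin{pmatrix}
v^{-1}-v&0&0&2(u^{-1}-v^{-1})\\
0&v-v^{-1}&2(u^{-1}-v)&0\\
0&2(v^{-1}-u)&v-v^{-1}&0\\
2(v-u)&0&0&v^{-1}-v
\end{pmatrix}.
\end{equation}
The form displayed in \cite{BC} is obtained from $2uv(U-V)=(u-v)(uv-1)$. For a
$2\times2$ matrix $B(u)$ with entries in a Lie algebra, the non-standard
classical Yang-Baxter relation is
\begin{equation}\label{YB}
[B_1(u),B_2(v)]=[r_{21}(v,u),B_1(u)]+[B_2(v),r_{12}(u,v)] .
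\end{equation}
Subscripts label copies of $\CC^2$, and the left-hand side is the $4\times4$
matrix of the brackets $[B_{ij}(u),B_{kl}(v)]$. Introduce
\begin{equation}\label{L}
L(u)=\begin{pmatrix} G_1 & u^{-1}A_0-A_1\\ A_1-uA_0 & -G_1\end{pmatrix}.
\end{equation}
Inserting \eqref{loop} turns $L(u)$ into a $4\times4$ matrix, which at $t=v$ is
the matrix displayed in \eqref{r}. If $P$ denotes the flip of
$\CC^2\otimes\CC^2$, we thus have
\begin{equation}\label{ev}
L(u)\big|_{t=v}=2(U-V)\,r(u,v),\qquad L(v)\big|_{t=v}=(v^{-1}-v)(2P-1).
\end{equation}

\begin{prop}\label{key}
In $\cO$, one has
\begin{equation}\label{LL}
[L_1(u),L_2(v)]=2(V-z)\,[r_{21}(v,u),L_1(u)]+2(U-z)\,[L_2(v),r_{12}(u,v)] .
\end{equation}
\end{prop}

\begin{proof}
Let $\Delta$ be the left-hand side minus the right-hand side. By \eqref{aw}, its
coordinates in the basis $A_0,A_1,G_1$ have degree at most one in $z$.

Let the matrices \eqref{loop} act on a third copy of $\CC^2$, and put $t=v$, so
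that $z=V$. By \eqref{ev},
\[
\Delta\big|_{t=v}=4(U-V)(v^{-1}-v)\,\big[\,r_{13}(u,v)+r_{12}(u,v)\,,\,P_{23}\,\big]=0 ,
\]
because conjugation by $P_{23}$ exchanges $r_{12}$ and $r_{13}$. The matrices
$A_0,A_1,G_1$ remain independent at $t=v$, so the coordinates of $\Delta$ vanish
at $z=V$. The exchange $(1,u)\leftrightarrow(2,v)$ sends $\Delta$ to $-\Delta$,
so they also vanish at $z=U$. Hence they are zero.
\end{proof}

\subsection{Davies' quotients}

\begin{defn}\cite{Davies,BC}
Let $N\geq1$, and let $\alpha_n=\alpha_{-n}$ $(|n|\leq N)$ be scalars with
$\alpha_N\neq0$. Then $\ON$ denotes $\cO$ modulo the relations
\begin{equation}\label{dav}
\sum_{n=-N}^N\alpha_nA_{-n}=0,\qquad \sum_{n=-N}^N\alpha_nA_{n+1}=0 .
\end{equation}
\end{defn}

In \cite{BC} all the $\alpha_n$ are non-zero; this will not be needed. Put
$p(t)=\sum_{n=-N}^N\alpha_nt^n$. Since $p(t)=p(t^{-1})$, we can write
\begin{equation}\label{p}
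p(t)=\tilde p(z)=\sum_{k=0}^N\beta_kz^k,\qquad \beta_N=2^N\alpha_N\neq0 .
\end{equation}

\begin{lem}\label{quot}
One has $\ON=\cO/\tilde p(z)\cO$. In particular, the $3N$ elements
$z^kA_0$, $z^kA_1$, $z^kG_1$ $(0\leq k<N)$ form a basis of $\ON$.
\end{lem}

\begin{proof}
By \eqref{shift}, the left-hand sides of \eqref{dav} are $\tilde p(z)A_0$ and
$\tilde p(z)A_1$. The ideal $J$ that they generate lies in the ideal
$\tilde p(z)\cO$. Conversely, $\{x\in\cO\mid\tilde p(z)x\in J\}$ is an ideal
containing $A_0$ and $A_1$. By \eqref{OA} it contains every $G_n$ and every
$A_{m+1}-A_{m-1}$, so it equals $\cO$. The basis comes from Lemma \ref{free}.
\end{proof}

Consider the divided difference
\begin{equation}\label{D}
D(u)=\frac{\tilde p(U)-\tilde p(z)}{2(U-z)}
=\frac12\sum_{k=0}^{N-1}\tilde f_k(U)z^k,\qquad
\tilde f_k(U)=\sum_{j=k+1}^N\beta_jU^{j-k-1}.
\end{equation}
By Lemma \ref{quot},
\begin{equation}\label{inv}
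2(U-z)D(u)=p(u)\qquad\text{on }\ON .
\end{equation}

\subsection{The FRT presentation of $\ON$}

Let $B(u)=\sum_aM_a(u)x_a$, where the $M_a(u)$ are $2\times2$ matrices of
rational functions and the $x_a$ are finitely many elements of a Lie algebra
$\mathfrak g$. We say that $B(u)$ gives an \emph{FRT presentation} of
$\mathfrak g$ if $\mathfrak g$ is presented by the generators $x_a$ and the
relation \eqref{YB}. Here \eqref{YB} is read by clearing denominators and
comparing the coefficients of the monomials in $u,v$.

\begin{lem}\label{table}
Suppose that $B(u)$ satisfies \eqref{YB}, that the $x_a$ form a basis of
$\mathfrak g$, and that the $M_a(u)$ are linearly independent over $\CC$. Then
$B(u)$ gives an FRT presentation of $\mathfrak g$.
\end{lem}

\begin{proof}
Write $[x_a,x_b]=\sum_c\gamma_{ab}^cx_c$. For free symbols $X_a$ in place of the
$x_a$, the right-hand side of \eqref{YB} has the form $\sum_cT_c(u,v)X_c$. As
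\eqref{YB} holds for the basis $(x_a)$, we have
$T_c(u,v)=\sum_{a,b}\gamma_{ab}^cM_a(u)\otimes M_b(v)$. So the relation imposed
on the symbols is
\[
\sum_{a,b}M_a(u)\otimes M_b(v)\,\Big([X_a,X_b]-\sum_c\gamma_{ab}^cX_c\Big)=0 .
\]
The matrices $M_a(u)\otimes M_b(v)$ are linearly independent over $\CC$. The
relation is therefore equivalent to the multiplication table of $\mathfrak g$.
\end{proof}

\begin{thm}\label{main}\cite[Proposition 2.4]{BC}
Put $f_j(u)=\sum_{q=j}^N\alpha_qu^{j-q}$ and
\begin{align}
\cA^{+(N)}(u)&=\sum_{j=1}^N\big(f_j(u)A_j-uf_j(u^{-1})A_{1-j}\big),\label{Ap}\\
\cA^{-(N)}(u)&=\sum_{j=1}^N\big(u^{-1}f_j(u)A_{1-j}-f_j(u^{-1})A_j\big),\label{Am}\\
\cG^{(N)}(u)&=\sum_{j=1}^N\big(f_j(u)+f_j(u^{-1})-\alpha_j\big)G_j .\label{G}
\end{align}
Then the matrix
\begin{equation}\label{BN}
B^{(N)}(u)=\frac1{p(u)}
\begin{pmatrix}\cG^{(N)}(u)&\cA^{-(N)}(u)\\ \cA^{+(N)}(u)&-\cG^{(N)}(u)\end{pmatrix}
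\end{equation}
gives an FRT presentation of $\ON$. Its generators $A_{1-N},\dots,A_N$,
$G_1,\dots,G_N$ form a basis of $\ON$.
\end{thm}

\begin{proof}
Firstly, we show that
\begin{equation}\label{fact}
B^{(N)}(u)=\frac{D(u)}{p(u)}\,L(u).
\end{equation}
Since $2(U-z)=(t-u)(1-ut)/(ut)$, two finite geometric sums give
\begin{align*}
D(u)(t-u)&=\frac{ut}{1-ut}\sum_{q=1}^N\alpha_q\big((u^{-q}-t^q)+(u^q-t^{-q})\big)\\
&=\sum_{q=1}^N\alpha_q\sum_{j=1}^q\big(u^{j-q}t^j-u^{q-j+1}t^{1-j}\big).
\end{align*}
Apply the linear map $t^n\mapsto A_n$, which commutes with $z$ by \eqref{shift}.
The result is $D(u)(A_1-uA_0)=\cA^{+(N)}(u)$. Replacing $u$ by $u^{-1}$ in this
equality gives $D(u)(u^{-1}A_0-A_1)=\cA^{-(N)}(u)$. Taking instead its bracket
with $A_0/4$ gives
\[
D(u)G_1=\sum_{j=1}^N\big(f_j(u)G_j+uf_j(u^{-1})G_{j-1}\big)=\cG^{(N)}(u),
\]
because $uf_{j+1}(u^{-1})=f_j(u^{-1})-\alpha_j$, with $f_{N+1}=0$. This proves
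\eqref{fact}.

Secondly, multiply \eqref{LL} by $D(u)D(v)/(p(u)p(v))$. By \eqref{inv} and
\eqref{fact}, the result is the relation \eqref{YB} for $B^{(N)}(u)$ in $\ON$.

It remains to check the independence conditions of Lemma \ref{table}. By
\eqref{D} and \eqref{fact}, the coefficients of $B^{(N)}(u)$ in the basis of
Lemma \ref{quot} are the products of $\tilde f_k(U)/(2p(u))$, $0\leq k<N$, with
\begin{equation}\label{three}
\begin{pmatrix}0&u^{-1}\\-u&0\end{pmatrix},\qquad
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\end{equation}
These $3N$ products are independent over $\CC$, since the matrices \eqref{three}
are independent over $\CC(u)$ and $\deg\tilde f_k=N-1-k$. So the tensor
$B^{(N)}(u)\in\mathrm{Mat}_2(\CC(u))\otimes_{\CC}\ON$ has rank $3N$. Formulae
\eqref{Ap}--\eqref{BN} write it as a sum of exactly $3N$ terms $M_a(u)x_a$, one
for each generator. Hence the $M_a(u)$ are independent, and so are the $x_a$. As
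$\dim\ON=3N$, Lemma \ref{table} applies.
\end{proof}

\begin{rem}
The commuting elements of \cite[Proposition 2.5]{BC} are also explained by
\eqref{fact}. For scalars $\kappa,\kappa^*,\mu$, their generating function is
\[
\mathrm{tr}\left(\begin{pmatrix}\mu/u&\kappa+\kappa^*/u\\ \kappa+\kappa^*u&\mu u\end{pmatrix}
B^{(N)}(u)\right)=(u^{-1}-u)\frac{D(u)}{p(u)}\,(\kappa A_0+\kappa^*A_1+\mu G_1).
\]
Its coefficients are $\CC[z]$-multiples of a single element, so they commute.
\end{rem}

\section{The examples $\overline{\cO}_1$ and $\overline{\cO}_2$}

The two cases treated in \cite[Section 3]{BC} are now read off from \eqref{aw}
and \eqref{fact}.

\subsection{The algebra $aw(3)$}
Take $p(u)=u+\alpha+u^{-1}$. Then $D(u)=1$, and $z$ acts on $\overline{\cO}_1$
as $-\alpha/2$. So $B^{(1)}(u)=L(u)/p(u)$, and \eqref{aw} becomes the classical
Askey-Wilson relations
\[
[A_1,A_0]=4G_1,\qquad [G_1,A_0]=2\alpha A_0+4A_1,\qquad [A_1,G_1]=2\alpha A_1+4A_0 .
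\]

\subsection{The algebra $aw(6)$}
Take $p(u)=u^2+\alpha u+\alpha'+\alpha u^{-1}+u^{-2}$. Then
\[
\tilde p(z)=4z^2+2\alpha z+\alpha'-2,\qquad
B^{(2)}(u)=\frac{2U+2z+\alpha}{p(u)}\,L(u).
\]
Each bracket is obtained by reduction modulo $\tilde p(z)$. For instance,
\[
[A_2,A_{-1}]=4G_3=4(4z^2-1)G_1=4(1-\alpha')G_1-4\alpha G_2 .
\]

\section{The second presentation and the infinite dimensional case}

In this section, the same tools are applied to the Lie algebra $\cA$ of
\cite[Section 4]{BC} and to its quotients. The FRT presentation of $\cO$, which
is the starting point in \cite{BC}, is obtained last.

\subsection{The algebra $\cA$}

\begin{defn}\cite{BC}
The Lie algebra $\cA$ has generators $\cW_{-k},\cW_{k+1},\tG_{k+1}$ $(k\geq0)$.
For $k,l\geq0$, its relations are
\begin{equation}\label{W}
\begin{aligned}
&[\cW_{-l},\cW_{k+1}]=\tG_{k+l+1},\\
&[\tG_{k+1},\cW_{-l}]=16\cW_{-k-l-1}-16\cW_{k+l+1},\\
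&[\cW_{l+1},\tG_{k+1}]=16\cW_{k+l+2}-16\cW_{-k-l},\\
&[\cW_{-k},\cW_{-l}]=[\cW_{k+1},\cW_{l+1}]=[\tG_{k+1},\tG_{l+1}]=0 .
\end{aligned}
\end{equation}
\end{defn}

\begin{thm}\label{iso}\cite[Theorem 2]{BC}
There is an isomorphism $\cA\to\cO$ given by
\begin{equation}\label{Wz}
\cW_{-k}\mapsto z^kA_0,\qquad \cW_{k+1}\mapsto z^kA_1,\qquad
\tG_{k+1}\mapsto-4z^kG_1 .
\end{equation}
\end{thm}

\begin{proof}
We argue as in \cite[Section 3]{T}. By Lemma \ref{free}, the images form a basis
of $\cO$. Multiplying \eqref{aw} by $z^{k+l}$ shows that \eqref{W} is the
multiplication table of this basis.
\end{proof}

\subsection{Quotients of $\cA$}

\begin{defn}\cite{BC}
Let $\beta_0,\dots,\beta_N$ be scalars with $\beta_N\neq0$. Then
$\overline{\cA}_N$ denotes $\cA$ modulo the relations
$\sum_{k=0}^N\beta_k\cW_{-k}=0$ and $\sum_{k=0}^N\beta_k\cW_{k+1}=0$.
\end{defn}

Equation \eqref{p} is a bijection between the parameters $(\alpha_n)$ and
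$(\beta_k)$. The standard Chebyshev expansion
\[
t^n+t^{-n}=\sum_{0\leq 2j\leq n}(-1)^j\frac{n\,(n-j-1)!}{j!\,(n-2j)!}(2z)^{n-2j}
\qquad(n\geq1)
\]
makes it explicit:
\begin{equation}\label{beta}
\beta_k=\delta_{k,0}\,\alpha_0+\frac{2^k}{k!}
\sum_{\substack{j\geq0\\ 1\leq k+2j\leq N}}(-1)^j\frac{(k+2j)(k+j-1)!}{j!}\,\alpha_{k+2j}.
\end{equation}
For even and odd $k$, these are the two formulae of \cite[Theorem 3]{BC}. The
coefficient of $\alpha_0$ in $\beta_0$ is an indeterminate expression there, and
must be read as $1$.

\begin{thm}\cite[Theorem 3 and Proposition 4.4]{BC}
If \eqref{beta} holds, then \eqref{Wz} induces an isomorphism
$\overline{\cA}_N\to\ON$. Moreover, put
\[
L^{[k]}(u)=\begin{pmatrix}-\frac14\tG_{k+1}&u^{-1}\cW_{-k}-\cW_{k+1}\\[2pt]
\cW_{k+1}-u\cW_{-k}&\frac14\tG_{k+1}\end{pmatrix}.
\]
Then $\frac{1}{2\tilde p(U)}\sum_{k=0}^{N-1}\tilde f_k(U)L^{[k]}(u)$ gives an FRT
presentation of $\overline{\cA}_N$.
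\end{thm}

\begin{proof}
Under \eqref{Wz}, the two relations defining $\overline{\cA}_N$ become
$\tilde p(z)A_0=\tilde p(z)A_1=0$, which is \eqref{dav}. The matrix $L^{[k]}(u)$
becomes $z^kL(u)$. So the matrix in the statement is \eqref{fact}, expanded in
the basis of Lemma \ref{quot} up to the factor $-4$ in \eqref{Wz}. The
hypotheses of Lemma \ref{table} were checked for this expansion in the proof of
Theorem \ref{main}.
\end{proof}

\subsection{FRT presentations of $\cO$ and $\cA$}

For a matrix of power series in $u$, the relation \eqref{YB} is read after
multiplication by $(u-v)(uv-1)$. Lemma \ref{table} and its proof then hold for
an infinite family $M_a(u)\in\mathrm{Mat}_2(\CC[[u]])$, under two conditions.
Each power of $u$ must occur in only finitely many $M_a(u)$, and no non-trivial
combination $\sum_ac_aM_a(u)$, finite or infinite, may vanish.

\begin{prop}\cite{BBC}, \cite[Theorem 1 and Proposition 4.1]{BC}
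The matrices
\[
\begin{pmatrix}\sum_{n\geq1}u^nG_n&\sum_{n\geq0}u^nA_{-n}\\[2pt]
\sum_{n\geq1}u^nA_n&-\sum_{n\geq1}u^nG_n\end{pmatrix}
\qquad\text{and}\qquad
\frac12\sum_{k\geq0}U^{-k-1}L^{[k]}(u)
\]
give FRT presentations of $\cO$ and of $\cA$, respectively.
\end{prop}

\begin{proof}
Both matrices are the expansion of $L(u)/(2(U-z))$ at $u=0$. For the second,
this is the geometric series in $z/U$. For the first, apply $t^n\mapsto A_n$ to
\[
\frac{t-u}{2(U-z)}=\sum_{n\geq1}u^nt^n,\qquad
\frac{u^{-1}-t}{2(U-z)}=\sum_{n\geq0}u^nt^{-n},
\]
and take the bracket of the first result with $A_0/4$. Dividing \eqref{LL} by
$4(U-z)(V-z)$ gives \eqref{YB}. In both cases the generators form a basis of
$\cO$. The two conditions on the $M_a(u)$ are clear for the first matrix. For the
second, they hold because $U^{-k-1}$ has order exactly $k+1$ in $u$, and the
matrices \eqref{three} are independent over $\CC((u))$.
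\end{proof}

\end{document}
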